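\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}

\title{The constant in the Erd\H{o}s--Sauer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1975, Erd\H{o}s and Sauer asked for the maximum number of edges in an $n$-vertex graph with no $k$-regular subgraph. For large $n$ the answer is known to be of order $k^2n\log\log n$. We show that it is $\left(\frac12k^2+O(k)\right)n\log\log n$, which determines the leading constant asymptotically as $k$ grows. Our bounds are explicit for every $k\ge3$; for cubic subgraphs they place the constant between $0.99$ and $2.08$. The upper bound also holds for the degeneracy, and hence for the chromatic number. We also show that graphs with no $k$-regular subgraph have independent sets of linear size, although Janzer, Steiner and Sudakov proved that their fractional chromatic number is unbounded.
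\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in graph theory is to decide which subgraphs must appear in a graph that is dense, or that is hard to colour. Regular subgraphs are a basic test case. Since $2$-regular graphs are unions of cycles, the question becomes interesting at degree three. Let $f_k(n)$ be the maximum number of edges in an $n$-vertex graph with no $k$-regular subgraph. The following problem goes back to Erd\H{o}s and Sauer~\cite{erdos}.

\begin{problem}[Erd\H{o}s and Sauer 1975]\label{prob}
For a given $k\ge3$, what is the asymptotic behaviour of $f_k(n)$?
\end{problem}

Pyber~\cite{pyber} proved that $f_k(n)=O(k^2n\log n)$. Pyber, R\"odl and Szemer\'edi~\cite{prs} found a random bipartite graph, with degrees on many different scales, which shows that $f_k(n)=\Omega(n\log\log n)$. Janzer and Sudakov~\cite{js} proved that this is the right order of magnitude for fixed $k$. Chakraborti, Janzer, Methuku and Montgomery~\cite{cjmm} then showed that $f_k(n)=\Theta(k^2n\log\log n)$ for $n\ge n_0(k)$, with absolute implied constants.

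The same construction has since become important in colouring. Janzer, Steiner and Sudakov~\cite{jss} used a multipartite version of it to obtain graphs with no $4$-regular subgraph and fractional chromatic number $\Omega(\log\log n/\log\log\log n)$, answering a question of Erd\H{o}s and Hajnal. Their argument, together with Martinsson's proof~\cite{mart} of a conjecture of Harris, shows that this order is best possible. Their graphs are also the starting point of the counterexample of Kohlmeyer and Kruer to the Erd\H{o}s--Hajnal conjecture on subgraphs of large girth and large chromatic number; see the account by Nguyen and Walczak~\cite{nw}.

Our main result is that, with the right choice of scales, the construction of Pyber, R\"odl and Szemer\'edi is optimal up to a factor $1+O(1/k)$. For $k\ge3$ and $x\ge1$, put
\[
\varphi_k(x)=\sum_{i=1}^{k-1}\left(1-x^{-i}\right).
\]
This function increases continuously from $0$ to $k-1$. We may therefore define $a_k<b_k$ by
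\[
\varphi_k\big(e^{1/a_k}\big)=\frac{k}{k-1},\qquad \varphi_k\big(e^{1/b_k}\big)=1.
\]
All logarithms are natural.

\begin{theorem}\label{thm:main}
For every fixed $k\ge3$, as $n\to\infty$,
\[
(a_k-o(1))\,n\log\log n\le f_k(n)\le(b_k+o(1))\,n\log\log n .
\]
Moreover, every $n$-vertex graph with no $k$-regular subgraph has degeneracy, and hence chromatic number, at most $(b_k+o(1))\log\log n$. Both $a_k$ and $b_k$ are $\frac12k^2+O(k)$.
\end{theorem}

In particular, if $k$ tends to infinity slowly enough with $n$, then Problem~\ref{prob} has the answer
\[
f_k(n)=\left(\tfrac12+o(1)\right)k^2n\log\log n.
\]
As far as we know, the leading term was not previously known in any range with $3\le k\le\log n$. For the two smallest degrees we have
\[
a_3=\frac1{\log(1+\sqrt3)}\approx0.995,\qquad b_3=\frac1{\log\frac{1+\sqrt5}{2}}\approx2.078,\qquad a_4\approx3.23,\qquad b_4\approx4.76.
\]
Theorem~\ref{thm:main} falls short of a full solution of Problem~\ref{prob}: we do not determine the constant for any fixed $k$. A remark at the end of Section~\ref{sec:proof} explains where the gap comes from.

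The upper bound rests on a simple idea. We view a vertex together with $k$ of its neighbours as a hyperedge, find many matchings that cover the same neighbours, and extract a sunflower from them. Finding regular subhypergraphs from matchings with a common vertex set, and using sunflowers for this purpose, is an existing method; see Dellamonica et al.~\cite{dell} and Janzer, Sudakov and Tomon~\cite{jst}. The sunflower theorem was also applied to Problem~\ref{prob} in~\cite{cjmm}. What we add is that the count can be made directly on $k$ parts of very different sizes, with no regularisation and no control of codegrees. It shows that the logarithms of the degrees of the neighbours of a typical vertex grow at least as fast as a linear recurrence. For $k=3$ this is essentially the Fibonacci recurrence.

Vertices of very small degree contribute only to the error term. We deal with them by the following result.

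\begin{theorem}[\cite{js}]\label{thm:js}
For every $k\ge3$ there is $K=K(k)\ge1$ such that, for all $\Delta\ge16$, every graph with maximum degree at most $\Delta$ and no $k$-regular subgraph has average degree at most $K\log\log\Delta$.
\end{theorem}

The lower bound on the fractional chromatic number in~\cite{jss} uses extremely uneven vertex weights. In Section~\ref{sec:ind} we observe that this is unavoidable. In particular, a small independence ratio does force a $k$-regular subgraph.

\textbf{Notation and Preliminaries.} Regular subgraphs are always non-empty. We write $d(v)$ for the degree of a vertex $v$, and $x_+=\max\{x,0\}$. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. Such a graph is $(d+1)$-colourable, and has at most $dn$ edges if it has $n$ vertices. Distinct sets $M_1,\dots,M_k$ form a \emph{sunflower with $k$ petals} if all their pairwise intersections are equal. We use the theorem of Alweiss, Lovett, Wu and Zhang~\cite{alwz} in the form proved by Bell, Chueluecha and Warnke.

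\begin{theorem}[\cite{bcw}]\label{thm:sun}
There is an absolute constant $C_0$ such that, for all integers $k,s\ge2$, every family of more than $(C_0k\log s)^s$ sets of size $s$ contains a sunflower with $k$ petals.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $k\ge3$ is fixed, $n$ is large, and $L=\log\log n$. We begin with a criterion for the existence of a regular subgraph.

\begin{lemma}\label{lem:criterion}
Let $A,B_1,\dots,B_k$ be sets of vertices of a graph $G$, not necessarily disjoint. Suppose that every $a\in A$ has distinct neighbours $v_1(a)\in B_1,\dots,v_k(a)\in B_k$, and that all vertices of $B_1\cup\dots\cup B_k$ have degree at most $\Delta$. If some integer $s$ with $2\le s\le|A|/(8k\Delta)$ satisfies
\begin{equation}\label{eq:criterion}
\frac{|A|}{2s}\prod_{i=1}^k\frac{s}{e|B_i|}>C_0k\log s,
\end{equation}
then $G$ has a $k$-regular subgraph.
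\end{lemma}

\begin{proof}
For $a\in A$, let $h(a)=\{a,v_1(a),\dots,v_k(a)\}$. Call $M\subseteq A$ a \emph{matching} if the sets $h(a)$ with $a\in M$ are pairwise disjoint. Any vertex lies in $h(a)$ for at most $\Delta+1$ choices of $a$. Hence a given $h(a)$ meets $h(a')$ for at most $(k+1)(\Delta+1)\le4k\Delta$ choices of $a'$. If we build a matching of size $s$ one element at a time, we have at least $|A|/2$ choices at each step. So there are at least $(|A|/2)^s/s!\ge(|A|/(2s))^s$ matchings of size $s$.

The \emph{trace} of such a matching $M$ is the tuple of $s$-sets $(v_1(M),\dots,v_k(M))$. The number of possible traces is at most
\[
\prod_{i=1}^k\binom{|B_i|}{s}\le\prod_{i=1}^k\left(\frac{e|B_i|}{s}\right)^s.
\]
By~\eqref{eq:criterion}, more than $(C_0k\log s)^s$ matchings have the same trace. By Theorem~\ref{thm:sun}, some $k$ of them, say $M_1,\dots,M_k$, form a sunflower. Let $Z$ be their common intersection and put $P_j=M_j\setminus Z$. The sets $P_1,\dots,P_k$ are non-empty and pairwise disjoint.

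Since $v_i$ is injective on $M_j$, we have $v_i(P_j)=v_i(M_j)\setminus v_i(Z)$. This set does not depend on $j$; call it $Y_i$. Since each $P_j$ is a matching, the sets $Y_1,\dots,Y_k$ are disjoint from each other and from every $P_j$. Consider the subgraph formed by the edges $av_i(a)$ with $a\in P_1\cup\dots\cup P_k$ and $1\le i\le k$. In it, each vertex of $P_j$ has exactly one neighbour in each $Y_i$, and each vertex of $Y_i$ has exactly one neighbour in each $P_j$. It is therefore $k$-regular.
\end{proof}

The next lemma contains the upper bound. It applies to almost every vertex, not only to the average.

\begin{lemma}\label{lem:upper}
Fix $0<\eps<1$, and define $\gamma>1$ by $\varphi_k(\gamma)=1-\eps$. In every $n$-vertex graph $G$ with no $k$-regular subgraph, all but $o(n)$ vertices have degree at most $L/\log\gamma+\sqrt L+2k$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:js}, the degrees in $G$ sum to at most $KnL\le n\log n$. Call a vertex $v$ \emph{low} if $d(v)<e^{L^2}$, \emph{high} if $d(v)>n^{1-1/(2k)}$, and \emph{medium} otherwise. We count the neighbours of each kind separately.

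At most $e^{-L^2}n\log n=o(n)$ vertices are not low. By Theorem~\ref{thm:js}, the subgraph induced by the low vertices has average degree at most $2K\log L$. Hence all but $o(n)$ vertices have at most $\sqrt L$ low neighbours.

There are at most $n^{1/(2k)}\log n$ high vertices. Since $K_{k,k}$ is $k$-regular, any $k$ of them have fewer than $k$ common neighbours. So at most $k\sqrt n(\log n)^k=o(n)$ vertices have $k$ or more high neighbours.

The \emph{level} of a medium vertex $v$ is $\lfloor\log d(v)\rfloor$, an integer between $L^2-1$ and $\log n$. Call a vertex \emph{crowded} if it has $k$ distinct medium neighbours whose levels $\ell_1\le\dots\le\ell_k$ satisfy
\begin{equation}\label{eq:crowded}
\sum_{i=1}^{k-1}(\ell_k-\ell_i)\le(1-\eps)\ell_k.
\end{equation}

\begin{claim}\label{claim}
At most $n/\log n$ vertices are crowded.
\end{claim}

\begin{proof}
Suppose not. There are at most $(\log n)^k$ possible sequences of levels. So there is a set $A$ of at least $n/(\log n)^{k+1}$ crowded vertices that all have the same witnessing sequence $\ell_1,\dots,\ell_k$. Let $B_i$ be the set of medium vertices of level $\ell_i$, so that $|B_i|\le e^{-\ell_i}n\log n$. Put
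\[
\Delta=e^{\ell_k+1},\qquad s=\left\lfloor\frac{|A|}{8k\Delta}\right\rfloor.
\]
Since $\Delta\le en^{1-1/(2k)}$, we have $s\ge2$ and $s\ge|A|/(16k\Delta)$ for large $n$. Consequently
\[
\frac{|A|}{2s}\ge e^{\ell_k}\qquad\text{and}\qquad
\frac{s}{e|B_i|}\ge\frac{e^{\ell_i-\ell_k}}{16ke^2(\log n)^{k+2}}\ge\frac{e^{\ell_i-\ell_k}}{(\log n)^{k+3}}.
\]
By~\eqref{eq:crowded}, the left-hand side of~\eqref{eq:criterion} is at least
\[
\exp\big(\eps\ell_k-k(k+3)L\big)\ge\exp\big(\eps(L^2-1)-k(k+3)L\big)>C_0k\log n.
\]
Lemma~\ref{lem:criterion} now gives a $k$-regular subgraph, a contradiction.
\end{proof}

Consider a vertex that is not crowded, and let $m_1\le\dots\le m_N$ be the levels of its medium neighbours. Inequality~\eqref{eq:crowded} fails for any $k$ consecutive terms, which means that
\[
(k-2+\eps)\,m_t>\sum_{i=1}^{k-1}m_{t-i}\qquad(k\le t\le N).
\]
The choice of $\gamma$ gives $\sum_{i=1}^{k-1}\gamma^{-i}=k-2+\eps$. Also $m_t\ge1\ge\gamma^{t-k}$ for $t<k$. By induction, $m_t\ge\gamma^{t-k}$ for all $t$. Since $m_N\le\log n$, we obtain $N\le k+L/\log\gamma$. Adding the bounds for low, high and medium neighbours proves the lemma.
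\end{proof}

For the lower bound we use the random graph of~\cite{prs}, with the ratio between consecutive scales chosen as small as a first moment calculation allows. Short analyses of versions of this graph also appear in~\cite{cjmm,jss}.

\begin{lemma}\label{lem:lower}
Fix $\gamma>1$ with $\varphi_k(\gamma)>k/(k-1)$. There is an $n$-vertex bipartite graph with $(1-o(1))nL/\log\gamma$ edges and no $k$-regular subgraph.
\end{lemma}

\begin{proof}
Put $D_j=\gamma^jL^2$, and let $C$ be the largest integer with $D_C\le\frac12\log n$. Then $C=(1-o(1))L/\log\gamma$. Partition $n$ vertices into sets $A,B_1,\dots,B_C$ with $|B_j|=\lceil ne^{-D_j}\rceil$, so that $|A|=(1-o(1))n$. Independently for each $a\in A$ and each $j$, join $a$ to one uniformly random vertex of $B_j$. The resulting graph has $C|A|$ edges, as required. We show that with probability $1-o(1)$ it has no $k$-regular subgraph.

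Suppose that a $k$-regular subgraph has $s\ge1$ vertices in $A$ and $s_j$ vertices in $B_j$. Counting edges, and recalling that a vertex of $A$ has only one neighbour in $B_j$, we get
\begin{equation}\label{eq:profile}
\sum_js_j=s,\qquad ks_j\le s,\qquad s_j\le|B_j|.
\end{equation}
Fix integers satisfying~\eqref{eq:profile}, and write $D=\log(n/s)$ and $w_j=s_j/s$.

To specify such a subgraph, we choose its vertices, and then choose for each of its vertices in $A$ the $k$ parts that contain its neighbours. The part $B_j$ must be chosen exactly $ks_j$ times. Each time, the corresponding random edge ends at a chosen vertex with probability $s_j/|B_j|$. Omitting factors with $s_j=0$, the probability that such a subgraph exists is therefore at most
\[
\left(\frac{en}{s}\right)^sC^{ks}\prod_j\left(\frac{e|B_j|}{s_j}\right)^{s_j}\left(\frac{s_j}{|B_j|}\right)^{ks_j}.
\]
Since $s_j/|B_j|\le\min\{1,e^{D_j-D}\}$, this is at most
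\begin{equation}\label{eq:moment}
\left(e^2C^k\right)^s\exp\Big(sD-s(k-1)\sum_jw_j(D-D_j)_+\Big).
\end{equation}

Define $\delta>0$ by $\frac{k-1}{k}\varphi_k(\gamma)=1+3\delta$, and put $\eta=\min\{1,\delta/k\}$. Let $i$ be the number of indices $j\le C$ with $D_j\le(1+\eta)D$. For $j>i$ we have
\[
w_j\le\frac{|B_j|}{s}\le2e^{D-D_j}\le2e^{-\eta D_j/2}\le 2e^{-\eta L^2/2}.
\]
Hence $\tau:=\sum_{j>i}w_j$ is $o(1)$, uniformly over all choices in~\eqref{eq:profile}. The remaining weights sum to $1-\tau$ and are each at most $1/k$. So $i\ge k$, and in particular $D\ge L^2/2$.

Put $c_l=1-\gamma^{-l}$. For $0\le l<i$ we have $D_{i-l}\le(1+\eta)\gamma^{-l}D$, and so $(D-D_{i-l})_+\ge(c_l-\eta)D$. The numbers $c_l$ are increasing and lie in $[0,1)$, and $w_{i-l}\le1/k$. Therefore
\[
\sum_{l=0}^{i-1}w_{i-l}c_l-\frac1k\sum_{l=0}^{k-1}c_l
\ge c_{k-1}\left(\sum_{l=0}^{k-1}\Big(w_{i-l}-\frac1k\Big)+\sum_{l=k}^{i-1}w_{i-l}\right)=-c_{k-1}\tau\ge-\tau .
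\]
As $\sum_{l=0}^{k-1}c_l=\varphi_k(\gamma)$, it follows that for large $n$
\[
(k-1)\sum_jw_j(D-D_j)_+\ge(k-1)\left(\frac{\varphi_k(\gamma)}{k}-\tau-\eta\right)D\ge(1+\delta)D.
\]
Thus~\eqref{eq:moment} is at most $\big(e^2C^ke^{-\delta L^2/2}\big)^s$. For each $s$ there are at most $C^s$ sequences $(s_j)$. Since $C=O(L)$, the probability that there is a $k$-regular subgraph is at most
\[
\sum_{s\ge1}\left(e^2C^{k+1}e^{-\delta L^2/2}\right)^s=o(1).\qedhere
\]
\end{proof}

We can now deduce Theorem~\ref{thm:main}. Letting $\gamma$ decrease to $e^{1/a_k}$ in Lemma~\ref{lem:lower} gives the lower bound.

For the upper bound, fix $\xi>0$ and apply Lemma~\ref{lem:upper} with $\eps$ so small that $1/\log\gamma<b_k+\xi$. We obtain $n_0$ such that every graph on $n'\ge n_0$ vertices with no $k$-regular subgraph has a vertex of degree at most $(b_k+\xi)\log\log n'$. In a graph with fewer than $n_0$ vertices, all degrees are less than $n_0$. Applying this to all subgraphs shows that, for large $n$, every $n$-vertex graph with no $k$-regular subgraph is $(b_k+\xi)\log\log n$-degenerate. The bounds on the number of edges and on the chromatic number follow.

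Finally, the inequalities $x-x^2/2\le1-e^{-x}\le x$ give, for $t>0$,
\[
\binom k2t\left(1-\frac{kt}{2}\right)\le\varphi_k(e^t)\le\binom k2t.
\]
For large $k$, the left-hand side exceeds $k/(k-1)$ at $t=4/k^2$. Hence $1/a_k$ and $1/b_k$ are both $O(k^{-2})$. Substituting them for $t$ shows that $a_k$ and $b_k$ are both $\binom k2(1+O(1/k))=\frac12k^2+O(k)$. This completes the proof of Theorem~\ref{thm:main}.

\medskip
\textbf{Remark.} The two bounds differ for the following reason. Lemma~\ref{lem:criterion} applies when the matchings outnumber their possible traces. In a random graph one expects $k$ matchings with a common trace somewhat earlier, when the $k$th power of the number of matchings exceeds the $(k-1)$st power of the number of traces. This is the source of the factor $k/(k-1)$ in the definition of $a_k$. We believe that no graph does better than the random one.

\begin{conjecture}
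For every fixed $k\ge3$, we have $f_k(n)=(a_k+o(1))\,n\log\log n$.
\end{conjecture}

\section{Independent sets in graphs without regular subgraphs}\label{sec:ind}

To certify a large fractional chromatic number, one gives a weighting of the vertices under which every independent set is light. In the weighting used in~\cite{jss}, the ratio between the largest and the smallest weight is doubly exponential in a power of the bound that it certifies. The following consequence of Theorem~\ref{thm:js} shows that a doubly exponential ratio is necessary, however many vertices the graph has.

\begin{theorem}\label{thm:ind}
For every $k\ge3$ there is $K'$ with the following property. Let $G$ be a graph with no $k$-regular subgraph, let $W\ge16$, and let $w\colon V(G)\to[1,W]$. Then some set containing at least half of the total weight induces a $(K'\log\log W)$-degenerate subgraph. In particular, there is $c_k>0$ such that every $n$-vertex graph with no $k$-regular subgraph has an independent set of size at least $c_kn$.
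\end{theorem}

\begin{proof}
Let $K$ be as in Theorem~\ref{thm:js}. Choose $K'\ge4K$ so large that $K\log(1+2\log t)\le t/4$ for all $t\ge K'$. Put $t_0=K'\log\log W$, and note that $t_0\ge K'\ge4$. For all $t\ge t_0$ we have
\begin{equation}\label{eq:half}
K\log\log(Wt^2)\le K\log\log W+K\log(1+2\log t)\le t/2.
\end{equation}

Call a graph \emph{$t$-sparse} if all its subgraphs have average degree at most $t$. Let $n=|V(G)|$, and let $\Sigma\ge n$ be the total weight. Suppose that an induced subgraph $G'$ of $G$ is $t$-sparse, where $t\ge t_0$. At most $n/(Wt)$ vertices have degree greater than $Wt^2$ in $G'$, and their total weight is at most $n/t\le\Sigma/t$. After we delete them, the remaining graph is $(t/2)$-sparse, by Theorem~\ref{thm:js} and~\eqref{eq:half}.

The graph $G$ is $2^jt_0$-sparse for some $j\ge1$. Apply the step above with $t=2^jt_0,2^{j-1}t_0,\dots,2t_0$ in turn. We are left with a $t_0$-sparse induced subgraph, which is $t_0$-degenerate. The weight deleted is at most $\Sigma\sum_{i\ge1}(2^it_0)^{-1}\le\Sigma/4$.

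For the last assertion, take $w\equiv1$ and $W=16$. Colour the resulting subgraph with at most $t_0+1$ colours, and take the largest colour class.
\end{proof}

\end{document}
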